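# Continuation and commensurate locking of $q$-breathers in arbitrarily long acoustic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** $q$-breathers, the time-periodic continuations of normal modes, were carried to large Fermi-Pasta-Ulam chains by repeating a solution of a short chain. The energy range so obtained depends on the denominator of the seed wave number $k_0$. We prove that every mode of the $\beta$-chain with $k_0>2\arcsin(1/3)$ continues up to an energy density of order $\sin^2k_0$, for every size and without arithmetic conditions. The energy of the $j$-th harmonic of $k_0$ is $O(j^{-2})$, uniformly in the size. This exponent is optimal: near a dense set of wave numbers the side bands carry, in the limit, exactly $1/j^2$ of the seed energy, however weak the nonlinearity. Size-independent exponential localization fails on every interval of wave numbers, including those of long waves.

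## Introduction

Vibrations of a crystal are usually described by normal modes. Anharmonicity couples these modes, and one wants to know which of them survive as exact motions of a macroscopic sample. The natural limit keeps the energy per particle fixed while the size grows. The spacing of the mode frequencies then falls far below the nonlinear frequency shift, so local continuation theorems lose their force.

Flach, Ivanchenko and Kanakov continued the modes of finite Fermi-Pasta-Ulam (FPU) chains to periodic orbits, called $q$-breathers [1]. Kanakov et al. [2] extended these orbits to larger chains at the same wave number $k_0$, and asked whether large systems have $q$-breathers for any $k_0$. From perturbation theory and numerics they also proposed that the mode $jk_0$ has energy proportional to $\lambda^{(j-1)/2}$, with $\lambda$ a smooth function of $k_0$ and the energy density. Penati and Flach [3] bounded the leading Poincaré-Lindstedt terms exponentially, below a threshold set by the smallest divisor. A recent continuation of a band edge mode in a diatomic chain reaches amplitudes that shrink with the size [4]. For Klein-Gordon chains, Morgante et al. [5] described standing waves through hull functions and discommensurations, using an approximate planar map and numerics.

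Here we answer the question of [2] for the upper 78% of the modes, and we find the sharp size-independent localization law. The proof carries the ordering of Aubry-Mather theory [6] along a global bifurcation branch. Higher time harmonics are eliminated as in James's centre manifold reduction [7], and we prove the estimates that we need.

Consider the chain

$$\ddot x_n=f(x_{n+1}-x_n)-f(x_n-x_{n-1}),\qquad f(u)=u+\beta u^3, \tag{1}$$

with $x_0=x_{N+1}=0$. After rescaling, $\beta=\pm1$. Mode $q$ has wave number $k_q=\pi q/(N+1)$ and frequency $\omega_q=\omega(k_q)$, where $\omega(k)=2\sin(k/2)$. The energy density is $\varepsilon=E/(N+1)$.

Extend $x_n$ oddly across both walls and put $u_n=x_{n+1}-x_n$. For a motion of frequency $\Omega$, set $\tau=\Omega t$. Then

$$\Omega^2\partial_\tau^2u_n=\Delta f(u_n),\qquad n\in\mathbb Z, \tag{2}$$

with $\Delta$ the second difference. Let $X$ be the space of real series $v=\sum_{m=1,3,\dots}v^{(m)}\cos m\tau$ with norm $\|v\|=\sum|v^{(m)}|$. It satisfies $\|v_1v_2v_3\|\le\|v_1\|\|v_2\|\|v_3\|$.

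Write the seed wave number $k_0=k_{q_0}$ as $\pi K/M$ in lowest terms. A *standing wave with seed $k_0$* is a solution of (2) with

$$u_n\in X,\qquad u_{-1-n}=u_n,\qquad u_{n+M}=(-1)^Ku_n. \tag{3}$$

These are the symmetries of the linear mode. By (2) the spatial mean of $u$ vanishes, so $x_n=u_0+\dots+u_{n-1}$ solves (1) with fixed ends.

Let $\langle\cdot\rangle$ denote the average over $n$, and let $\hat u_q=\langle u_n\cos k_q(n+\frac12)\rangle$. The harmonic energy density of mode $q$ is

$$\varepsilon_q=\hat u_q^2+\frac{\omega_q^2}{\Omega^2}\Big(\int_0^\tau \widehat{f(u)}_q\,d\tau'\Big)^2. \tag{4}$$

Define the *hull* by $U(k_0(n+\frac12)+\pi b)=(-1)^bu_n$ for $n,b\in\mathbb Z$. It is an even function on a grid of spacing $\pi/M$, and $U(\xi+\pi)=-U(\xi)$. Thus only the modes with wave numbers $\pm jk_0$ modulo $2\pi$, with $j<M$ odd, are excited. Up to sign, their amplitudes $\hat u_q$ are the Fourier coefficients of $U$. We denote their energy densities by $\varepsilon^{(j)}$. Finally put

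$$k_c=2\arcsin\tfrac13\approx0.68,\qquad \Phi_r=\Big(\frac{2r}{\pi}\sin\frac{\pi}{2r}\Big)^2 .$$

**Theorem 1.** *For each $\eta>0$ there are $c,C>0$ with the following property. For every $N$ and every $q_0$ with $k_0\ge k_c+\eta$, a connected set of standing waves emanates from the mode $q_0$ and attains every energy density $0<\varepsilon\le c\sin^2k_0$. These $q$-breathers satisfy, at all times,*

$$\varepsilon^{(1)}\ge c\,\varepsilon,\qquad \varepsilon^{(j)}\le \frac{C\varepsilon}{j^2},\qquad \sum_q(\omega_q^2-\omega_{q_0}^2)^2\varepsilon_q\le C\varepsilon^3. \tag{5}$$

*Suppose further that $\varepsilon\to0$ and $k_0\to k\in(k_c,\pi)$, $k\ne\pi/2$, in any manner. If $k/\pi$ is irrational, then $\varepsilon^{(1)}/\varepsilon\to1$. If $k=\pi p/r$ in lowest terms, then $\liminf\varepsilon^{(1)}/\varepsilon\ge\Phi_r\ge9/\pi^2$.*

We begin the proof by reducing (2) to one complex variable per site. Constants depend only on $\eta$ until stated otherwise, and $\asymp$ means that a ratio lies between two positive constants. Put $\sigma=\sin k_0$ and $\Omega=\omega(\kappa)$, and assume

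$$|\kappa-k_0|\le\eta_0\sigma,\qquad \eta_0=\tfrac12\min(\eta,1).$$

Let $F_n=f(u_n)^{(1)}$, and define $z_n$ by $\operatorname{Re}z_n=F_n$ and $\operatorname{Re}(e^{-i\kappa}z_n)=F_{n-1}$. The first time harmonic of (2) is $(\Delta+\Omega^2)F=\beta\Omega^2(u^3)^{(1)}$. Equivalently,

$$z_{n+1}=e^{i\kappa}\big(z_n-\tfrac43 i\gamma\,(u_n^3)^{(1)}\big),\qquad \gamma=\tfrac32\beta\tan\tfrac\kappa2,\quad|\gamma|\asymp\sigma^{-1}. \tag{6}$$

The harmonics $m\ge3$ obey $(\Delta+m^2\Omega^2)u^{(m)}=-\beta\Delta(u^3)^{(m)}$. Since $\kappa\ge k_c+\eta/2$, we can fix $\alpha>0$ such that $9\Omega^2-2-2e^{3\alpha}\ge c$. Invert $\Delta+m^2\Omega^2$ by a Neumann series in $\Delta+2$. The series for $m=3$ majorizes all the others, so

$$u_n=F_n\cos\tau+(Tu^3)_n. \tag{7}$$

Here $T$ is linear, commutes with shifts, and is bounded in the norms $|v|_{\alpha'}=\sup_ne^{-\alpha'|n|}\|v_n\|$ for $0\le\alpha'\le3\alpha$.

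Set $a=\sup_n\max(\|u_n\|,|z_n|)$ and $\mu=a^2/\sigma^2$. Call a solution *small* if $\kappa$ is in the above range and $a\le a_0\sigma$. The constant $a_0$ is chosen small enough for all the steps below. The symbol $\delta$ denotes a difference between two solutions.

**Lemma 1.** *Two small solutions of (2) with the same $\Omega$ satisfy $\|\delta u_n\|\le2e^{\alpha|n-l|}|\delta z_l|$ for all $n,l$.*

*Proof.* Take $l=0$, and let $a$ be the larger amplitude. Summing (6) in either direction gives $|\delta z_n|\le|\delta z_0|+C|\gamma|a^2e^{\alpha|n|}|\delta u|_\alpha$. Then (7) gives $|\delta u|_\alpha\le|\delta z_0|+C\mu|\delta u|_\alpha$, and $C\mu\le\frac12$. ∎

Comparison with $u=0$ shows that $z_n$ never vanishes on a nonzero small solution. Write $z_n=e^{w_n}$, with $w_n=\ln\rho_n+i\theta_n$. By Lemma 1 and (7), the function $v_n=u_n-F_n\cos\tau$ satisfies $\|v_n\|\le C\rho_n^3$ and $\|\delta v_n\|\le Ca^2|\delta z_n|$. Taking the logarithm of (6), we obtain

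$$w_{n+1}=w_n+i\kappa-i\gamma\rho_n^2e^{-i\theta_n}\cos^3\theta_n+R_n,\qquad |R_n|\le C\gamma^2\rho_n^4. \tag{8}$$

This also fixes the lift of $\theta_n$, up to a common multiple of $2\pi$. If both solutions have $\rho_n\asymp a$, then $|\delta R_n|\le C\gamma^2a^4|\delta w_n|$.

We use (8) on blocks of length $s=\lceil4/\sigma\rceil$. Because $\sin\kappa\ge\sigma/2$, we have $\sum_{l=0}^{s-1}\cos^2(\theta+l\kappa)\ge s/4$ for every $\theta$. Hence

$$|w_{n+l}-w_n-il\kappa|\le C\rho_n^2/\sigma^2\quad(|l|\le s),\qquad \sum_{l=0}^{s-1}\cos^4\theta_{n+l}\ge cs. \tag{9}$$

Call a nonzero small standing wave *ordered* if, for all integers $n,l,b$,

$$lk_0-\pi b\ge0\ \Longrightarrow\ \theta_{n+l}-\theta_n-\pi b\ge0. \tag{10}$$

This implies $\theta_{n+M}=\theta_n+\pi K$ and

$$|\theta_{n+l}-\theta_n-lk_0|\le\pi. \tag{11}$$

The next lemma shows that the order controls the amplitude and is automatically strict. Its second part is a form of Birkhoff's Lipschitz estimate for twist maps.

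**Lemma 2.** *An ordered wave has $\rho_n\asymp a$ for all $n$, and $|\kappa-k_0|\asymp a^2/\sigma$. If $lk_0-\pi b>0$, then $\delta w_n=w_{n+l}-i\pi b-w_n$ satisfies*

$$\delta\theta_n\ge c|\delta w_n|>0\quad\text{for all }n. \tag{12}$$

*Proof.* Fix $n$, and put $t_m=\rho_{n+ms}^2/\sigma^2$ and $d=\beta s(\kappa-k_0)$. By (8) and (9),

$$|t_{m+1}^{-1}-t_m^{-1}|\le C,\qquad \beta(s\kappa-\theta_{n+(m+1)s}+\theta_{n+ms})\asymp t_m .$$

Summing over $0\le m<I$ and using (11) gives

$$c\sum t_m-\pi\le Id\le C\sum t_m+\pi .$$

We use three choices of $I$.

- Letting $I\to\infty$ gives $0<d\le C\mu\le1$.
- Take $I=\lceil1/d\rceil$. Since $t_m\ge(t_0^{-1}+Cm)^{-1}$, the left inequality bounds $\ln(1+Ct_0/d)$ by a constant. Thus $t_0\le Cd$.
- Take $I=\lceil2\pi/d\rceil$. The right inequality gives some $m<I$ with $t_m\ge cd$. Thus $t_0^{-1}\le t_m^{-1}+CI\le C/d$.

So $\rho_n^2\asymp\sigma|\kappa-k_0|$ for every $n$, which proves the first assertion.

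Now compare $u_n$ with the solution $(-1)^bu_{n+l}$. By (8), $|\delta w_{n'}-\delta w_n|\le C\mu|\delta w_n|$ for $|n'-n|\le s$. If $\delta w$ vanished at one site, it would therefore vanish everywhere. This is impossible, because $\langle\delta\theta\rangle=lk_0-\pi b>0$.

By (10), $\delta\theta_n\ge0$. Subtract the imaginary parts of (8) for the two solutions and sum over a block, forwards or backwards. By (9),

$$\delta\theta_{n\pm s}=\delta\theta_n\mp\beta\,\Theta_\pm\,\delta\ln\rho_n+O(\mu)\,\delta\theta_n+O(\mu^2)|\delta w_n|,\qquad\Theta_\pm\ge c\mu .$$

The sequence $\delta\theta_n/|\delta w_n|$ is periodic. Choose $n$ where it takes its minimum $\vartheta\ge0$, and choose the direction in which the $\Theta$ term is nonpositive. Dividing by $|\delta w_n|$ gives

$$\vartheta(1-C\mu)\le\vartheta-c\mu\sqrt{1-\vartheta^2}+C\mu\vartheta+C\mu^2 .$$

For small $\mu$ this forces $\vartheta\ge c$. ∎

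We can now continue the mode. On the Banach space (3), equation (2) reads

$$u=\Omega^{-2}L(u+\beta u^3),\qquad L=\partial_\tau^{-2}\Delta .$$

The operator $L$ is compact and diagonal, with nonzero eigenvalues $\omega_q^2/m^2$. The eigenvalue $\omega_{q_0}^2$ is simple, because $\omega_{q_0}>2/3$.

Rabinowitz's theorem [8] applies to compact equations $u=\Lambda Lu+o(\|u\|)$ at a characteristic value of odd multiplicity. It states that the closure $\Sigma$ of the nonzero solutions contains a closed connected set through the bifurcation point, which is either unbounded or meets $u=0$ at another characteristic value. Let $\mathcal C$ be this set for the point $o=(\omega_{q_0},0)$.

Let $\mathcal O$ be the closed region $|\kappa-k_0|\le\eta_0\sigma$, $a\le a_0\sigma$. The set $\Sigma\cap\mathcal O$ is compact, since (2) bounds $\|\partial_\tau^2u_n\|$. We claim that the ordered waves, together with $o$, form an open and closed subset of it.

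- *Closed.* Condition (10) passes to nonzero limits. A limit with $u=0$ has $\kappa=k_0$ by Lemma 2.
- *Open at an ordered wave.* Condition (10) is equivalent to $\theta_{n+M}=\theta_n+\pi K$ together with the $M$ inequalities for one pair with $lk_0-\pi b=\pi/M$. The equality persists because $\theta_{n+M}-\theta_n\in\pi\mathbb Z$. The inequalities are strict by (12).
- *Open at $o$.* Near $o$, the increments $\theta_{n+1}-\theta_n$ tend to $k_0$, so the same finitely many conditions hold.

Hence the component $\mathcal C_0$ of $o$ in $\mathcal C\cap\mathcal O$ consists of $o$ and ordered waves. It is bounded and contains no other point with $u=0$, so it is not all of $\mathcal C$. It must therefore meet $\partial\mathcal O$. Lemma 2 gives $|\kappa-k_0|\le Ca_0^2\sigma<\eta_0\sigma$, so $\mathcal C_0$ reaches $a=a_0\sigma$.

At $\tau=0$ all velocities vanish, so $\varepsilon=\frac12\langle F^2\rangle+O(a^4)$. Averaging the square of (6) gives $\langle z^2\rangle=O(\mu a^2)$. Therefore

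$$\varepsilon=\tfrac14\langle\rho^2\rangle(1+O(\mu))\asymp a^2 .$$

By connectedness, every value $0<\varepsilon\le c\sigma^2$ is attained on $\mathcal C_0$.

We turn to localization. Neighbouring grid points of the hull correspond to $lk_0-\pi b=\pi/M$. By Lemma 1 and (12), the values of $U$ at these points differ by at most $Ca\,\delta\theta_n$ in $X$. These phase differences sum to $2\pi$ around the circle. Thus $U$ and $f(U)$ have total variation at most $Ca$. Summation by parts bounds their $j$-th Fourier coefficients by $Ca/j$, and (4) gives the second estimate in (5).

Both $u_n$ and $f(u_n)$ equal $F_n\cos\tau+O(a^3)$. Also $(\Delta+\omega_{q_0}^2)F=O(a^3)$, since $\Omega^2-\omega_{q_0}^2=O(a^2)$. Parseval's identity and (4) give the third estimate.

The same expansions give $\varepsilon^{(1)}=\hat F_{q_0}^2+O(a^4)$. From the definition of $z_n$ we have $|\langle z_ne^{-ik_0n}\rangle|=2|\hat F_{q_0}|(1+O(\mu))$. Hence

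$$\frac{\varepsilon^{(1)}}{\varepsilon}=\frac{|\langle\rho_ne^{i(\theta_n-nk_0)}\rangle|^2}{\langle\rho_n^2\rangle}+O(\mu). \tag{13}$$

There are $1\le l_0\le s$ and $b_0$ with $\xi_0=l_0k_0-\pi b_0\in[\pi/4,3\pi/4]$. For this pair, (9) and Lemma 2 give $\theta_{n+l_0}-\theta_n-\pi b_0=\xi_0+O(\mu)$. Any $lk_0$ lies, modulo $\pi$, in $[0,\xi_0]$ or in $[\xi_0,\pi]$. So (10) improves the right side of (11) to $3\pi/4+O(\mu)\le5\pi/6$. The phases in (13) thus lie in an arc of length $5\pi/6$, which proves the first estimate in (5).

For the last assertion of Theorem 1, constants may depend on $k$. We have

$$e^{-i\theta}\cos^3\theta=\tfrac18(3+e^{2i\theta}+3e^{-2i\theta}+e^{-4i\theta}).$$

For $m=2,4$, the quantity $\rho_n^2e^{im\theta_n}$ is multiplied by $e^{im\kappa}$ at each step, up to an error $O(a^4)$. Since $k\ne\pi/2$, these factors stay away from 1. The sums of these quantities over at most $S=\lceil a^{-3}\rceil$ sites are therefore $O(a)$. The real part of (8) now shows that $\rho$ changes by a factor $1+O(a)$ over $S$ sites. The imaginary part and (11) give

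$$\tfrac38\gamma\rho_n^2=\kappa-k_0+O(a^3)\quad\text{for every }n .$$

So $\rho_n$ is asymptotically constant and drops out of (13).

If $M$ stays bounded, then $\theta_n-\theta_0-nk_0\to0$ and the ratio tends to 1. Suppose $M\to\infty$. The function $h(nk_0+\pi b)=\theta_n-\theta_0+\pi b$ is increasing on its grid. By Helly's theorem a subsequence converges to a nondecreasing $h$, and $h(\xi)-\xi$ has the periods $\pi$ and $k$ almost everywhere.

For irrational $k/\pi$ this makes $h(\xi)-\xi$ constant, and the ratio tends to 1. For $k=\pi p/r$ it has the period $\ell=\pi/r\le\pi/3$. The limit of (13) is then the mean of $\cos G$ over $\xi$ and $t\in[0,\ell]$, where

$$G=h(\xi+t)-h(\xi)-t\in[-t,\ell-t].$$

For fixed $t$ the mean of $G$ is zero. Concavity of the cosine bounds the limit from below by

$$\frac1\ell\int_0^\ell\Big[\frac{\ell-t}{\ell}\cos t+\frac t\ell\cos(\ell-t)\Big]dt=\frac{2(1-\cos\ell)}{\ell^2}=\Phi_r .$$

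This completes the proof of Theorem 1.

We next show that the exponent $2$ in (5), and the constant $\Phi_r$, cannot be improved in general. Call $k_*=\pi p/r\in(0,\pi)$, in lowest terms, a *locking wave number* if $pr$ is even and $k_*\ne2\pi/3$. These numbers are dense in the whole band. From now on constants may depend on $k_*$.

**Theorem 2.** *For each locking wave number $k_*\in(0,\pi)$ there is $a_*>0$ with the following property. Take any sequence of standing waves with seeds $k_0\to k_*$, $k_0\ne k_*$, such that $|u_n(t)|\le a_*$, $|\Omega-\omega(k_*)|\le a_*$ and $\inf\varepsilon>0$. Then the time averages of $\varepsilon^{(j)}$ admit no common bound $B_j=o(j^{-2})$.*

**Theorem 3.** *Let $k_*>k_c$ be a locking wave number, and fix any sufficiently small $\varepsilon>0$. As $k_0\to k_*$ with $k_0\ne k_*$, the $q$-breathers constructed in Theorem 1 satisfy, uniformly in time,*

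$$\frac{\varepsilon^{(j)}}{\varepsilon^{(1)}}\to\frac1{j^2}\quad\text{for each }j\equiv\pm1 \pmod{2r},\qquad \limsup\Big|\frac{\varepsilon^{(1)}}{\varepsilon}-\Phi_r\Big|\le C\varepsilon. \tag{14}$$

Both theorems rest on counting *commensurate waves*, by which we mean solutions of (2) with $u_n\in X$ and $u_{n+r}=(-1)^pu_n$. They are spanned by $e^{ijk_*n}\cos m\tau$, with $m$ odd and $j$ odd modulo $2r$.

**Lemma 3.** *For $\Omega$ near $\omega(k_*)$ there are at most $4r$ nonzero commensurate waves in a fixed neighbourhood of zero. They form at most two orbits of the group generated by the lattice shift and the sign change.*

*Proof.* In Fourier variables, (2) reads

$$\big(m^2\Omega^2-\omega(jk_*)^2\big)u_j^{(m)}=\beta\,\omega(jk_*)^2\,(u^3)_j^{(m)} .$$

Since $p+r$ is odd, $\zeta=-e^{ik_*}$ is a primitive $2r$-th root of unity. For odd $j$ we have $\omega(jk_*)^2=2+\zeta^j+\zeta^{-j}$. The Galois automorphism $\zeta\mapsto e^{i\pi/r}$ therefore acts as

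$$m^2\omega(k_*)^2-\omega(jk_*)^2\ \mapsto\ 4m^2\cos^2\frac{\pi}{2r}-4\cos^2\frac{\pi j}{2r}. \tag{15}$$

The right side is positive unless $m=1$ and $j\equiv\pm1$. So these are the only resonant components, even for long waves.

Write $u_n=(Ae^{ik_*n}+\bar Ae^{-ik_*n})\cos\tau+\cdots$, and solve for the other components by the analytic implicit function theorem. There remains one equation,

$$\mathcal B:=\Big(\frac{\Omega^2}{\omega(k_*)^2}-1\Big)A-\beta\sum_{l,l'}c_{ll'}(\Omega)A^l\bar A^{l'}=0 .$$

Reflection symmetry makes the coefficients real. Shifts and the sign change multiply $A$ by arbitrary $2r$-th roots of unity, so only $l-l'\equiv1\pmod{2r}$ occurs. Put $A=|A|e^{i\psi}$ and $c_*=c_{0,2r-1}(\omega(k_*))$. Using $|\sin 2rl\psi|\le|l||\sin2r\psi|$, we get

$$\begin{aligned}\operatorname{Re}(e^{-i\psi}\mathcal B)&=|A|\Big[\frac{\Omega^2}{\omega(k_*)^2}-1-\beta|A|^2\big(\tfrac94+\tfrac34\delta_{r,2}\cos4\psi+O(|A|^2)\big)\Big],\\ \operatorname{Im}(e^{-i\psi}\mathcal B)&=\beta|A|^{2r-1}\sin(2r\psi)\,(c_*+o(1)).\end{aligned}\tag{16}$$

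Here $\delta_{r,2}$ is the Kronecker symbol, and $o(1)$ refers to $A\to0$, $\Omega\to\omega(k_*)$.

The main point is that $c_*\ne0$. Treat $A$ and $\bar A$ as independent and set $A=0$. At order $\bar A^j$ the solution is $v_j(\tau)e^{-ijk_*n}$. Here $v_1=\cos\tau$ and, for odd $3\le j\le2r-3$,

$$v_j^{(m)}=\frac{\beta\,\omega(jk_*)^2}{m^2\omega(k_*)^2-\omega(jk_*)^2}\sum_{j_1+j_2+j_3=j}(v_{j_1}v_{j_2}v_{j_3})^{(m)} .$$

The number $c_*$ is the last sum with $j=2r-1$ and $m=1$. The sign $\beta$ contributes only an overall factor $\beta^{r-2}$, so take $\beta=1$.

Now apply the automorphism (15), which makes the recursion positive, as it is for the semistandard map [9]. The images of all $v_j^{(m)}$ are nonnegative. Induction with the triple $(j-2,1,1)$ shows that the image of $v_j^{(1)}$ is positive for $j<r$. The sum for $c_*$ contains the triple $(r-1,r-1,1)$ if $r$ is even, and $(r-2,r-2,3)$ if $r\ge5$ is odd. So $c_*$ has a positive conjugate and is nonzero.

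By (16), $\sin2r\psi=0$, and each such $\psi$ allows at most one $|A|>0$. The two orbits are $\cos2r\psi=\pm1$. ∎

Formula (16) also shows that the Jacobian determinant of $A\mapsto\mathcal B$ at such a wave has the sign of

$$-c_*\cos2r\psi. \tag{17}$$

To prove Theorems 2 and 3, we pass to the limit in the hull. Suppose the time averages of $\varepsilon^{(j)}$ are at most $B_j=O(j^{-2})$. Extend each $U$ as a step function of $\xi$, and note that $M\to\infty$. For shifts $t$ by grid steps, Parseval's identity gives

$$\|U(\cdot+t)-U\|^2_{L^2(\xi,\tau)}\le C\sum_j\min(1,j^2t^2)B_j. \tag{18}$$

For other $t$ the left side interpolates linearly between these values. Equation (2) bounds $\partial_\tau^2U$. By the Kolmogorov-Riesz theorem, a subsequence converges in $L^2$ to a function $V$ that satisfies (18) for all $t$. We may assume that $\Omega$ converges too.

The virial identity gives $\varepsilon\le C\|U\|_{L^2}^2$, so $V\ne0$. Passing to the limit in (2), we find that $n\mapsto V(\xi+nk_*)$ is a commensurate wave for almost every $\xi$. Its norm in $X$ is at most $Ca_*$, by the bound on $\partial_\tau^2V$. By Lemma 3, $V$ takes only finitely many values in $X$.

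Let $g(t)$ be the measure of $\{\xi:V(\xi+t)\ne V(\xi)\}$. This function is subadditive. Also $g(\pi)>0$, because $V(\xi+\pi)=-V(\xi)$. Hence $g(\pi/n)\ge g(\pi)/n$, and

$$\|V(\cdot+\pi/n)-V\|_{L^2}^2\ge c/n .$$

If $B_j=o(j^{-2})$, the right side of (18) is $o(t)$. This contradiction proves Theorem 2.

For Theorem 3 the same limit $V$ exists, by (5). Pass to a further subsequence. For almost every $\xi$, the wave $u^*_n=V(\xi+nk_*)$ is then a sitewise limit in $X$ of translates of the $q$-breathers, up to sign. It is nonzero by Lemma 2. We show that only one of the two orbits of Lemma 3 can occur.

Choose $(l,b)=\pm(r,p)$ so that $lk_0-\pi b>0$. Form the differences $(-1)^bu_{n+l}-u_n$ of these translates and divide them by $|\delta z_0|$. By Lemma 1 and (2), a subsequence converges to a nonzero solution $y$ of (2) linearized at $u^*$, with $|y|_\alpha<\infty$. Write $z'_n$ for the corresponding variation of $z_n$. The differences $\delta w_n$ tend to zero, so (12) gives

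$$\operatorname{Im}(z_n'/z_n)\ge c|z_n'/z_n|\quad\text{for all }n. \tag{19}$$

The proof of Lemma 1 applies to the linearized equation. Thus its solutions with $|y|_\alpha<\infty$ form a real space of dimension at most two, and they satisfy $|z'_{n+1}|=(1+O(a^2))|z'_n|$. Condition (19) defines a nonzero closed convex pointed cone in this space. The invertible map $y_n\mapsto(-1)^py_{n+r}$ preserves the cone, so by Perron-Frobenius it has a positive eigenvalue. We obtain a nonzero solution

$$y_n=e^{\chi n}Y_n,\qquad Y_{n+r}=(-1)^pY_n,\qquad \chi=O(a^2)\ \text{real}.$$

Eliminate the nonresonant components of $Y$ as in Lemma 3. This gives $\det\mathcal M(\chi)=0$ for the $2\times2$ matrix

$$\mathcal M(\chi)=\operatorname{diag}\Big(\frac{\Omega^2}{\omega(\pm k_*-i\chi)^2}-1\Big)+O(a^2),$$

whose remainder is analytic in a fixed disc. Since $\sin2r\psi=0$, the sequence $(u_n^*)^2$ is invariant under a lattice reflection. This reflection conjugates $\mathcal M(\chi)$ to $\mathcal M(-\chi)$, so the determinant is even in $\chi$.

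For $\chi=O(a^2)$ we have $\mathcal M=O(a^2)$ and $\mathcal M'=\operatorname{diag}(\pm i\cot\frac{k_*}2)+O(a^2)$. Consequently

$$0=\det\mathcal M(0)+\chi^2\big(\cot^2\tfrac{k_*}2+O(a^2)\big),$$

and so $\det\mathcal M(0)\le0$. But $\det\mathcal M(0)$ is the Jacobian determinant of $\mathcal B$. By (17), only the orbit with $c_*\cos2r\psi>0$ occurs.

Let $Z(\xi)$ be the value of $z_0$ for the wave $V(\xi+nk_*)$. It takes $2r$ values, equal to $Z_0e^{i\pi l/r}(1+O(a^2))$ for $0\le l<2r$. Shifts of $\xi$ by $k_*$ and $\pi$ permute its level sets transitively, so each level set has measure $\pi/r$. By (10), $\arg Z$ is monotone and of degree one, so each level set is an arc.

Thus $V$ takes values $V_l$ on $2r$ equal arcs with centres $\xi_1+\pi l/r$. Its Fourier coefficients are

$$\hat V_j=\frac{\sin(\pi j/2r)}{\pi j}\,e^{-ij\xi_1}\sum_{l=0}^{2r-1}V_l\,e^{-i\pi jl/r}.$$

The $V_l$ are real, so $|\hat V_j(\tau)|=|\hat V_1(\tau)|/j$ for $j\equiv\pm1\pmod{2r}$. The same holds for the step function $\int_0^\tau f(V)\,d\tau'$. For these $j$, the frequency of the $j$-th harmonic tends to $\omega(k_*)$. Equation (4) now gives the first limit in (14). Applying the same Fourier formula to $Z$ in (13) gives $\Phi_r+O(a^2)$. Neither result depends on the subsequence, so Theorem 3 is proved.

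We close with some consequences. Theorem 1 replaces the denominator-dependent energy range of [2] by a single threshold, which covers Liouville-like and nearly rational seeds as well. Near the upper band edge this threshold bounds $\sqrt{\varepsilon}/(\pi-k_0)$, the edge analogue of the scaling variable of [2]. The last bound in (5) confines the energy to squared frequencies within $O(\varepsilon)$ of the seed, in the mean square sense.

Localization is not, however, a continuous function of intensive quantities in the limit of long chains. Fix a small $\varepsilon$. For odd $N$ and $q_0=(N+1)/2$, the $q$-breather excites a single mode. For even $N\to\infty$ and $q_0=N/2$, Theorem 3 gives a seed fraction $8/\pi^2+O(\varepsilon)$, together with

$$\varepsilon^{(3)}/\varepsilon^{(1)}\to\tfrac19,\qquad \varepsilon^{(5)}/\varepsilon^{(3)}\to\tfrac9{25}.$$

The second ratio is the one used in [2] to measure $\lambda$, and here it does not vanish with the energy. In real space, the wave locks to the commensurate pattern and makes up the missing phase in localized slips, like the discommensurations of [5].

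Long waves do not escape this effect. A bound $\varepsilon^{(j)}\le C\lambda^{(j-1)/2}\varepsilon$ with fixed $\lambda<1$ implies $|u_n|\le C'\sqrt\varepsilon$. By Theorem 2, at small $\varepsilon$ no family of standing waves with frequencies near those of their seed modes can obey such a bound for all $N$ and all seeds in an interval. This is compatible with the numerics of [2], which concern low harmonics in chains of moderate size. For small $k_*$ the denominator $r$ is large, and the first side band is the harmonic $2r-1$.

Some questions remain open. For $k_0<k_c$ the third time harmonic enters the phonon band and (7) fails. There we have proved the obstruction of Theorem 2, but not existence for every mode. We have not treated locking when $p$ and $r$ are both odd, nor the stability of these orbits.
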